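\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\Lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Optimal regularizing effect for conservation laws\\ with rough nonconvex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularizing effect of $u_t+F(t,x,u)_x=0$ in one space dimension for a flux that may be nonconvex in $u$, is only measurable in $t$, and has fractional bounded variation $BV^\beta$ in $x$, $0<\beta\le1$. Under a power-law non-degeneracy condition of order $p$, bounded viscous solutions are bounded in $B^{\beta/(p+1)}_{1,\infty}$ at every positive time, uniformly in the viscosity. This yields strong compactness and weak solutions for every $\beta>0$, although the usual entropy estimates are lost when $\beta<1$. For $\beta=1$ the exponent $1/(p+1)$ holds for entropy solutions under any interface condition, and these solutions belong to $W^{s,p+1}$ for all $s<1/(p+1)$. The exponent is optimal for all $p$ and $\beta$, and the non-degeneracy condition is necessary for the estimate with $\beta=1$.
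\end{abstract}

\tableofcontents

\section{Introduction}

We consider the scalar conservation law
\begin{equation}\label{cl}
u_t+F(t,x,u)_x=0,\qquad u(0,x)=u_0(x),
\end{equation}
together with its viscous approximation
\begin{equation}\label{visc}
u_t+F(t,x,u)_x=\nu u_{xx},\qquad \nu>0.
\end{equation}
The flux may be discontinuous in $(t,x)$, and $F_u$ may vanish. Equations of this kind model two-phase flow in layered rock, sedimentation, and traffic on an inhomogeneous road. They also form the second equation of a triangular system, in which case $F$ is only as regular as the solution of the first. In porous media and sedimentation the flux is not convex.

We work on $(0,T)\times\T$, where $\T=\R/\mathbb Z$, and we normalize the range of $u$ to $[0,1]$. A function $u$ is a \emph{weak solution} of \eqref{cl} if
\[
\iint \big(u\varphi_t+F(t,x,u)\varphi_x\big)\,dx\,dt+\int u_0\varphi(0,x)\,dx=0
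\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\T).
\]
At a jump of $F$ there are many inequivalent admissibility criteria \cite{AKR}. We use only a property which they have in common.

\begin{definition}[\textbf{$\mu$-entropy solution}]\label{def:mu}
Let $\mu$ be a finite positive measure on $(0,T)\times\T$. A measurable function $u$ with values in $[0,1]$ is a $\mu$-entropy solution if, for every $v\in[0,1]$, in the sense of distributions,
\begin{equation}\label{ent}
|\partial_xF(t,x,v)|\le\mu,\qquad
\partial_t|u-v|+\partial_x\big[\sgn(u-v)\big(F(t,x,u)-F(t,x,v)\big)\big]\le\mu .
\end{equation}
\end{definition}

When the first inequality holds, the second holds, after enlarging $\mu$, for the entropy solutions of \cite{Kr,KRT,Pa} and for strong vanishing viscosity limits. It also holds for every solution that satisfies Kru\v zkov's inequalities off finitely many Lipschitz interfaces, whatever happens on them. To see this, multiply the inequality by a cut-off vanishing near the interfaces.

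\subsection*{Structure of the paper}
Sections \ref{s:smooth} and \ref{s:disc} recall earlier work, and Section \ref{s:q} lists the questions addressed here. The results are stated in Section \ref{s:main}. Section \ref{s:prelim} collects the tools, Section \ref{s:proof} proves the estimates, and Section \ref{s:ex} shows that they cannot be improved. Two appendices contain elementary lemmas.

\subsection{Optimal regularity for a flux independent of $(t,x)$}\label{s:smooth}

A uniformly convex flux sends bounded data into $BV$ \cite{Lax,Ol}. A flatter flux leads to the spaces $BV^s$, introduced for conservation laws in \cite{BGJ}.

\begin{definition}[\textbf{$BV^s$}]
Let $0<s\le1$ and let $g$ be a $1$-periodic map with values in a normed space. Put
\[
TV^sg=\sup\Big\{\sum_{i=1}^n\|g(x_i)-g(x_{i-1})\|^{1/s}:\ x_0<\dots<x_n\le x_0+1\Big\}.
\]
We write $g\in BV^s$ if $TV^sg<\infty$, and $TV=TV^1$.
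\end{definition}

The space $BV^s$ contains $BV$ and the H\"older space $C^s$. For a flux with power-law degeneracy $p$, solutions belong to $BV^{1/p}$. This is proved in \cite{BGJ} for convex fluxes and by Marconi \cite{Ma} for nonconvex ones. Marconi's proof rests on a \emph{length estimate}: an oscillation that is present at a positive time must come from an interval of the data which is not too short. Velocity averaging \cite{LPT,TT,GP,GL} gives smaller exponents, but it applies in several dimensions and allows sources.

\subsection{Previous regularity results for discontinuous flux}\label{s:disc}

Since Temple \cite{Te}, compactness for a discontinuous flux has usually been obtained from a singular mapping or from weak convergence methods, see \cite{KRT,Pa}. A $BV$ bound on $u$ can fail even for $BV$ data \cite{ADGG}.

Ghoshal, Junca and Parmar \cite{GJP} asked for the optimal regularizing effect. They treated one fixed interface between two convex fluxes, using the explicit formula of \cite{AG}. When both fluxes have degeneracy $p$, their $BV^s$ estimate has $s=1/(p(p+1))$. It has $s=1/(p+1)$ if the second derivatives vanish only at the minima.

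For nonconvex fluxes, Erceg, Karlsen and Mitrovi\'c \cite{EKM} obtained Sobolev regularity in any dimension from an averaging lemma with discontinuous drift. Their exponents are small and are not claimed to be optimal. See also \cite{AGV} for $C^2$ drifts. The kinetic approach requires the entropy production to be a measure, and the known proofs of this use that $\partial_xF$ is a measure.

Less is known when $F$ has infinite variation in $x$. For time-independent fluxes one can use adapted entropies \cite{AP}. For convex Hamiltonians with H\"older coefficients one can use optimal control and semiconcavity \cite{CS}. For regulated time-dependent fluxes, Bressan, Guerra and Shen \cite{BGS} identified the \emph{weak} limit of \eqref{visc} by comparing Hamilton--Jacobi equations. We know of no regularity estimate for nonconvex time-dependent fluxes of infinite variation.

\subsection{Questions on the regularity for rough flux}\label{s:q}

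\begin{question}
What is the optimal exponent for a nonconvex flux of bounded variation, whose interfaces may move and accumulate?
\end{question}
\begin{question}
Does the smoothing persist when the variation of the flux is infinite?
\end{question}
\begin{question}
Which nonlinearity condition is the right one when the flux changes with time?
\end{question}

We answer these questions in one space dimension.

\section{Main Results}\label{s:main}

Let $\F$ be a nonempty set of functions $f:[0,1]\to\R$ whose supremum norms and Lipschitz constants are at most $L$. Let $\F^*$ be its closed convex hull in $C[0,1]$. We regard the flux as a measurable map $(t,x)\mapsto F(t,x,\cdot)\in C[0,1]$.

\begin{definition}[\textbf{Stable non-degeneracy}]
The family $\F$ is stably non-degenerate with exponent $p\ge1$ if there is $\kappa>0$ such that
\begin{equation}\label{nd}
\sup_J|f-\ell|\ge\kappa|J|^{p+1}
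\end{equation}
for all $f\in\F^*$, all affine functions $\ell$ and all intervals $J\subset[0,1]$.
\end{definition}

By Appendix \ref{a:nd}, this holds for any family of convex fluxes with $f'(u)-f'(v)\ge c(u-v)^p$ for $u>v$, which is the hypothesis of \cite{GJP}. It also holds for any family with $f^{(p+1)}\ge c>0$, and for a small $C^{p+1}$ neighborhood of any $f$ with $\sum_{j=2}^{p+1}|f^{(j)}|>0$. Simple inflection points correspond to $p=2$.

We measure regularity by
\[
\omega(u,h)=\int_\T|u(x+h)-u(x)|\,dx .
\]
For $0<s<1$, the bound $\omega(u,h)\le Ch^s$ means that $u\in B^s_{1,\infty}$. It implies $u\in W^{s',1}$ for all $s'<s$.

\begin{theorem}[\textbf{Smoothing effect for a $BV^\beta$ flux}]\label{th:rough}
Assume \eqref{nd} and let $0<\beta\le1$. Let $F$ satisfy, for all $t$ and $x$,
\begin{equation}\label{hyp}
F(t,x,\cdot)\in\F^*,\qquad TV^\beta F(t,\cdot,\cdot)\le A,
\end{equation}
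where the variation in $x$ is taken in the norm of $C[0,1]$. Suppose also that $F$ is Lipschitz in $(t,x)$. Then every solution of \eqref{visc} with values in $[0,1]$ satisfies
\begin{equation}\label{est}
\omega(u(t),h)\le\frac{C}{\min(t,1)}\,h^{\frac{\beta}{p+1}}\qquad\text{for all }t>0,\ h>0 .
\end{equation}
The constant $C$ depends only on $p,\kappa,L,\beta,A$. In particular it does not depend on $\nu$, or on the Lipschitz constant of $F$ in $(t,x)$.
\end{theorem}

The Lipschitz assumption is purely qualitative, and the next result removes it.

\begin{theorem}[\textbf{Existence of regular weak solutions}]\label{th:exist}
Assume \eqref{nd}. Let $F$ be measurable and satisfy \eqref{hyp}, with $F(t,x,0)$ and $F(t,x,1)$ independent of $x$. Let $0\le u_0\le1$. Let $u^n$ solve \eqref{visc} with data $u_0$, viscosity $\nu_n\to0$, and a mollification $F_n$ of $F$ in $(t,x)$ at a scale tending to $0$. Then $(u^n)$ is relatively compact in $C([t_*,T];L^1(\T))$ for every $t_*>0$. Every limit is a weak solution of \eqref{cl} and satisfies \eqref{est}.
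\end{theorem}

\begin{remark}
The condition at $0$ and $1$ serves only to keep $u^n$ in $[0,1]$. Uniqueness of the limit is not claimed.
\end{remark}

\begin{remark}[\textbf{Triangular systems}]
Consider $k_t+g(k)_x=0$, $u_t+f(k,u)_x=0$, with $f$ Lipschitz. Suppose that $\{f(k,\cdot)\}_k$ satisfies \eqref{nd} and that $f(k,0)$, $f(k,1)$ do not depend on $k$. The first equation does not increase $TV^\beta k$ \cite{BGJ}. Hence the system has a weak solution with $u(t)\in B^{\beta/(p+1)}_{1,\infty}$ as soon as $k_0\in BV^\beta$ for some $\beta>0$. The two characteristic speeds may coincide.
\end{remark}

When the flux has bounded variation, the origin of the solution no longer matters. Set
\[
\M(t)=1+\frac1t+\sup_{0<\tau<t}\frac{\mu((t-\tau,t)\times\T)}{\tau}.
\]
This quantity is finite for almost every $t$.

\begin{theorem}[\textbf{Smoothing effect for any interface condition}]\label{th:bv}
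Assume \eqref{nd} and $F(t,x,\cdot)\in\F^*$. Let $u$ be a $\mu$-entropy solution and let $\e>0$. For almost every $t$ and all $0<h\le1$:
\begin{enumerate}
\item[(i)] $\omega(u(t),h)\le C\M(t)\,h^{1/(p+1)}$;
\item[(ii)] $\int_\T|u(t,x+h)-u(t,x)|^{p+1}dx\le C_\e\M(t)\,h^{1-\e}$, so that $u(t)\in W^{s,p+1}$ for all $s<\frac1{p+1}$;
\item[(iii)] if $s<\frac1{p+1}$, there is $g$ with $\|u(t)-g\|_{L^1}\le C_\e\M(t)h$ and $TV^sg\le C_{\e,s}\M(t)h^{-\e}$.
\end{enumerate}
The constants depend only on $p,\kappa,L$ and the indicated parameters.
\end{theorem}

\begin{remark}\label{r:loc}
Suppose that $\mu\le dt\otimes\mu_0$ and that $u$ is weakly continuous in time. Then (i) and (ii) hold for every $t>0$, by lower semicontinuity.

Periodicity is no restriction in Theorem \ref{th:bv}. A solution on an interval can be restricted to a compact subinterval and extended periodically. By Lemma \ref{l:glue} this adds $C\,dt\otimes\delta_{x_0}$ to $\mu$, where $x_0$ is the gluing point. The theorem therefore covers each edge of a network up to its ends, for any junction rule.
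\end{remark}

If the coefficient has bounded variation in time as well, non-degeneracy of each single flux is enough.

\begin{theorem}[\textbf{Flux with a $BV$ coefficient}]\label{th:coef}
Let $p\ge1$ be an integer and $F=f(k(t,x),u)$, where $k\in BV((0,T)\times\T;\R^m)$ takes values in a compact set $\mathcal K$. Assume that $\partial_u^jf$ is continuous on $\mathcal K\times[0,1]$ for $0\le j\le p+1$, and that $\sum_{j=2}^{p+1}|\partial^j_uf|>0$ there. Then every $\mu$-entropy solution satisfies $u(t)\in B^{1/(p+1)}_{1,\infty}\cap W^{s,p+1}$ for almost every $t$ and all $s<\frac1{p+1}$.
\end{theorem}

Finally, we turn to sharpness.

\begin{theorem}[\textbf{Optimality}]\label{th:opt}\leavevmode
\begin{enumerate}
\item[(a)] Let $p\ge1$ and $0<\beta\le1$. There are $F$ and $u_0$ as in Theorem \ref{th:exist} for which $u^n$ converges to a solution with $u(t)\notin W^{s,1}$ for all $t>0$ and all $s>\frac\beta{p+1}$. If $\beta=1$, this is a $\mu$-entropy solution.
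\item[(b)] Suppose that estimate (i) of Theorem \ref{th:bv} holds, with one constant $C$, for all fluxes with values in $\F$ and all $\mu$-entropy solutions. Then $\F$ satisfies \eqref{nd}.
\item[(c)] There is a $\mu$-entropy solution, continuous in time with values in $L^1$, with $p=1$ and $\mu\le dt\otimes\mu_0$, such that $u(1)$ belongs to no space $BV^s$.
\end{enumerate}
\end{theorem}

By (c), the $BV^s$ bounds at every time obtained in \cite{GJP} do not extend to the present class. The exponent in (a) is optimal for the class as a whole. Particular fluxes may produce smoother solutions.

The proofs rest on a length estimate in the spirit of \cite{Ma}, for a transport equation with variable coefficients (Lemma \ref{l:cost}). No coefficient is frozen in this estimate. Condition \eqref{nd} provides a single multiplier that detects the nonlinearity of every flux in the family and annihilates affine functions. As a result, the speed of an oscillation and its dependence on time drop out of the computation.

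\section{Preliminaries}\label{s:prelim}

From now on $C$ denotes a constant that depends only on $p,\kappa,L,\beta,A$, unless stated otherwise.

Let $g:\T\to[0,1]$ and $\la>0$. Let $n_\la(g)$ be the largest number of intervals $[a_i,b_i]$, with disjoint interiors and contained in one interval of length $1$, such that $|g(b_i)-g(a_i)|\ge\la$. Clearly $n_\la(g)\le TV(g)/\la$. Put
\[
[g]_q=\sup_{0<\la\le1}\la^qn_\la(g).
\]
For an interval $I$, let $N_\la(g;I)$ be the largest $N$ for which there are $x_0<\dots<x_N$ in $I$ whose increments $g(x_i)-g(x_{i-1})$ alternate in sign and have modulus at least $\la$. The following lemma is proved in Appendix \ref{a:count}.

\begin{lemma}\label{l:count}\leavevmode
\begin{enumerate}
\item[(a)] If $I$ is a closed interval of length $1$ and $\la_i=2^{i-1}\la$, then $n_\la(g)\le1+\sum_{i\ge0}2^iN_{\la_i}(g;I)$.
\item[(b)] If $w:\T\to[0,1]$ is continuous and $\delta>0$, there is a step function $\tilde w:\T\to[0,1]$ with
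\[
|w-\tilde w|\le\delta,\qquad TV(\tilde w)\le\delta(n_\delta(w)+1),\qquad n_\la(\tilde w)\le n_{\max(\la,\delta)}(w)+1\ \text{ for all }\la>0 .
\]
\item[(c)] For $0<h\le1$ and $s<\frac1{p+1}$,
\[
\int_\T|g(x+h)-g(x)|^{p+1}dx\le h+Ch|\log h|\,[g]_{p+1},\qquad TV^sg\le C_s[g]_{p+1}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[\textbf{A common multiplier}]\label{l:mult}
Assume \eqref{nd} and put $\kappa_0=3^{-p-1}\kappa/4$. For every interval $J\subset[0,1]$ there is a smooth function $\psi$, supported in the interior of $J$, such that
\[
\int|\psi|\le1,\qquad\int\psi\,dv=\int v\psi\,dv=0,\qquad\int f\psi\,dv\ge2\kappa_0|J|^{p+1}\quad\text{for all }f\in\F^*.
\]
\end{lemma}
\begin{proof}
Let $J'$ be the closed middle third of $J$. The set $\{f-\ell:\ f\in\F^*,\ \ell\text{ affine}\}$ is convex. In $C(J')$ its distance from the origin is at least $4\kappa_0|J|^{p+1}$. By the Hahn--Banach theorem there is a signed measure $m$ on $J'$, of total variation $1$, such that $\int(f-\ell)\,dm\ge4\kappa_0|J|^{p+1}$ for all $f$ and $\ell$. In particular $m$ annihilates affine functions. Mollifying $m$ at a scale $\eta$ preserves this property and changes $\int f\,dm$ by at most $L\eta$. Take $\eta$ small.
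\end{proof}

\begin{lemma}[\textbf{Gluing}]\label{l:glue}
Let $V$ be a bounded vector field with $\dv V\le\mu$, let $V'$ be a bounded vector field with $\dv V'\le\mu$, and let $\chi$ be the indicator function of a set of finite perimeter. Then
\[
\dv\big(\chi V+(1-\chi)V'\big)\le\mu+\|V-V'\|_\infty|D\chi| .
\]
\end{lemma}
\begin{proof}
The inequality holds when $\chi$ is replaced by a mollification. Pass to the limit.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{The cost of one oscillation}

In this subsection and the next, $\Pi=(t_0,t_1)\times\T$, $\tau=t_1-t_0$ and $0<\delta\le1$. The function $G(t,x,v)$ is smooth on $\overline\Pi\times\R$, is bounded together with its derivatives, and satisfies
\begin{equation}\label{near}
\operatorname{dist}_{C[0,1]}\big(G(t,x,\cdot),\F^*\big)\le\kappa_0(\delta/8)^{p+1}.
\end{equation}
We put
\[
\sigma(t,x)=\sup_v|G_x(t,x,v)|,\qquad \Sigma=\iint_\Pi\sigma\,dx\,dt .
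\]
Let $w$ solve the \emph{non-conservative} equation
\begin{equation}\label{w}
w_t+G_v(t,x,w)\,w_x=\nu w_{xx}\quad\text{in }\Pi,
\end{equation}
with $\nu>0$ and smooth data $w(t_0)$ taking values in $[0,1]$. Then $w$ is smooth on $\overline\Pi$ and takes values in $[0,1]$ \cite{LSU}. We view $w$ as a periodic function on $[t_0,t_1]\times\R$.

The first lemma is a classical consequence of the maximum principle, familiar from the theory of the lap number \cite{Mat}.

\begin{lemma}[\textbf{Barriers}]\label{l:bar}
If $w(t_1,x)>c$, there is a smooth curve $\gamma:[t_0,t_1]\to\R$ with $\gamma(t_1)=x$ and $w(t,\gamma(t))>c$ for all $t$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Let $X_0=x$ and $dX_r=-G_v(t_1-r,X_r,w(t_1-r,X_r))\,dr+\sqrt{2\nu}\,dB_r$, where $B$ is a Brownian motion. By It\^o's formula, $w(t_1-r,X_r)$ is a bounded continuous martingale for $0\le r\le\tau$. If it reached $c$ almost surely, optional stopping would give $w(t_1,x)=c$. So it stays above $c$ along some continuous path. Since $\{w>c\}$ is open, this path can be smoothed.
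\end{proof}

\begin{lemma}[\textbf{Length estimate}]\label{l:cost}
Let $J=[l,r]\subset[0,1]$ with $|J|\ge\delta/8$. Let $\gamma_-<\gamma_0<\gamma_+$ be smooth curves on $[t_0,t_1]$, and let $D$ be the region between $\gamma_-$ and $\gamma_+$. If $w<l$ on $\gamma_\pm$ and $w>r$ on $\gamma_0$, then
\begin{equation}\label{cost}
\kappa_0\tau|J|^{p+1}\le\int_{\gamma_-(t_0)}^{\gamma_+(t_0)}(w(t_0,x)-l)^+dx+2\iint_D\sigma .
\end{equation}
If $w>r$ on $\gamma_\pm$ and $w<l$ on $\gamma_0$, the same holds with $(r-w)^+$ in place of $(w-l)^+$.
\end{lemma}
\begin{proof}
Let $\psi$ be given by Lemma \ref{l:mult}. By \eqref{near},
\begin{equation}\label{Gpsi}
\int G(t,x,v)\psi(v)\,dv\ge\kappa_0|J|^{p+1}\quad\text{for all }(t,x).
\end{equation}
For a continuous function $\theta$ supported in $J$, define
\[
\eta_\theta(w)=\int\theta(v)(w-v)^+dv,\qquad Q_\theta(t,x,w)=\int_{v<w}\theta(v)\big(G(t,x,w)-G(t,x,v)\big)dv .
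\]
Then $\eta_\theta''=\theta$ and $\partial_wQ_\theta=\eta_\theta'G_v$. The partial derivative of $Q_\theta$ in $x$ is at most $2\sigma\int|\theta|$ in modulus. If $\theta\ge0$ and $\int\theta\le1$, equation \eqref{w} therefore gives
\begin{equation}\label{entw}
\partial_t\eta_\theta(w)+\partial_x\big[Q_\theta(t,x,w)-\nu\partial_x\eta_\theta(w)\big]\le2\sigma .
\end{equation}

We use \eqref{entw} with $\theta_1=|\psi|-\psi$ between $\gamma_-$ and $\gamma_0$, and with $\theta_2=|\psi|$ between $\gamma_0$ and $\gamma_+$. Both functions are nonnegative and have integral at most $1$. Put
\[
E(t)=\int_{\gamma_-}^{\gamma_0}\eta_{\theta_1}(w)\,dx+\int_{\gamma_0}^{\gamma_+}\eta_{\theta_2}(w)\,dx .
\]
Near $\gamma_\pm$ both entropies and both entropy fluxes vanish. Near $\gamma_0$ we have $w>r$, so the moment conditions on $\psi$ give
\[
\eta_{\theta_1}(w)-\eta_{\theta_2}(w)=-\int\psi(v)(w-v)\,dv=0,\qquad Q_{\theta_1}-Q_{\theta_2}=\int G\psi\,dv .
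\]
Hence the boundary terms that contain $\gamma_0'$ or $\nu$ cancel, and
\[
E'(t)\le-\int G(t,\gamma_0(t),v)\psi(v)\,dv+2\int_{\gamma_-}^{\gamma_+}\sigma\,dx .
\]
Integrate in time, and use \eqref{Gpsi} together with $0\le\eta_{\theta_i}(w)\le(w-l)^+$. This proves \eqref{cost}.

In the second case take $\eta_\theta=\int\theta(v)(v-w)^+dv$ and $Q_\theta=\int_{v>w}\theta(v)(G(v)-G(w))\,dv$, with $\theta_1=|\psi|+\psi$ and $\theta_2=|\psi|$. The two identities near $\gamma_0$ hold again, and the rest is unchanged.
\end{proof}

\subsection{Counting oscillations}

\begin{proposition}\label{p:key}
Let $\delta\le\la\le1$ and $\la_i=2^{i-1}\la$. For any measurable functions $g_0,g_1,\dots:\T\to[0,1]$,
\begin{equation}\label{key}
n_\la(w(t_1))\le C\sum_{i\ge0,\ \la_i\le1}2^i\left(1+n_{\la_i/8}(g_i)+\frac{\|w(t_0)-g_i\|_{L^1}+\Sigma}{\tau\la_i^{p+1}}\right).
\end{equation}
\end{proposition}
\begin{proof}
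Let $x_*$ be a minimum point of $w(t_1)$ and let $I=[x_*,x_*+1]$. By Lemma \ref{l:count}(a), it suffices to prove, for $\delta/2\le\lambda\le1$ and any $g$, that
\begin{equation}\label{N}
N_\lambda(w(t_1);I)\le4+3n_{\lambda/8}(g)+C\,\frac{\|w(t_0)-g\|_{L^1}+\Sigma}{\tau\lambda^{p+1}} .
\end{equation}

Let $x_0<\dots<x_N$ be points of $I$ whose values $\zeta_j=w(t_1,x_j)$ have alternating increments of modulus at least $\lambda$. We may assume $N\ge5$. The points are alternately peaks and valleys. By Lemma \ref{l:bar}, each $x_j$ is the endpoint of a curve $\gamma_j$, on which $w>\zeta_j-\lambda/8$ for a peak and $w<\zeta_j+\lambda/8$ for a valley. Consecutive curves cannot meet, so $\gamma_0<\dots<\gamma_N$.

Take also a curve $\gamma_*$ ending at $x_*$ on which $w<w(t_1,x_*)+\lambda/8$. No peak curve meets $\gamma_*$ or $\gamma_*+1$. Hence $\gamma_1,\dots,\gamma_{N-1}$ all lie between these two curves.

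For $2\le j\le N-3$, let $D_j$ be the region between $\gamma_{j-1}$ and $\gamma_{j+2}$, and let $W_j=[\gamma_{j-1}(t_0),\gamma_{j+2}(t_0)]$. These sets lie in one period. They have disjoint interiors when $j$ runs through a residue class modulo $3$. In particular, the oscillation of $g$ on $W_j$ exceeds $\lambda/8$ for at most $3n_{\lambda/8}(g)$ indices.

Consider any other $j$. Put $P=\max(\zeta_j,\zeta_{j+1})$ and $V=\min(\zeta_j,\zeta_{j+1})$, so that $P-V\ge\lambda$.
\begin{itemize}
\item Suppose $\inf_{W_j}g\le(P+V)/2$. Then $g\le P-3\lambda/8$ on $W_j$. Apply the first part of Lemma \ref{l:cost} to the curve of the peak $P$ and its two neighbors, with $J=[P-3\lambda/8,P-\lambda/8]$.
\item Otherwise $g\ge V+\lambda/2$ on $W_j$. Apply the second part to the curve of the valley $V$ and its two neighbors, with $J=[V+\lambda/8,V+3\lambda/8]$.
\end{itemize}
In both cases $|J|=\lambda/4\ge\delta/8$, and the first integrand in \eqref{cost} is at most $|w(t_0)-g|$. Therefore
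\[
\kappa_0\tau(\lambda/4)^{p+1}\le\int_{W_j}|w(t_0)-g|\,dx+2\iint_{D_j}\sigma .
\]
Summing over $j$ gives \eqref{N}.
\end{proof}

\subsection{Smoothing effect for a $BV^\beta$ flux}

We approximate $F$ by a flux of bounded variation. The resulting error in $u$ is small only in a weak norm, and we control it by the regularity of $u$ at a smaller scale.

\begin{proof}[Proof of Theorem \ref{th:rough}]
Put $s=\beta/(p+1)\le1/2$, $\bar t=\min(t,1)$, and
\[
S=\sup_{0<t\le T,\ h>0}\bar t\,h^{-s}\,\omega(u(t),h).
\]
Since $F$ is bounded, Duhamel's formula gives $\omega(u(t),h)\le C_\nu\bar t^{-1/4}h^{1/2}$. Thus $S<\infty$. We shall prove $S\le\frac34S+C$.

Let $0<\theta<1$ and $K,R\ge1$ be constants to be chosen. Values $h>1$ are harmless, because $\omega\le1$. Fix $t$ and $h\le1$, and set
\[
\delta=h^s,\qquad\tau=Rh\delta^{-p}.
\]
Then $\delta^{p+1}=h^\beta\ge h$, so $\tau\le R\delta$. If $\bar t\le2\tau$, then $\bar t\,\omega(u(t),h)\le2Rh^s$. So assume $\bar t>2\tau$, and put $t_1=t$, $t_0=t-\tau$ and $S'=2S/\bar t$. Then
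\begin{equation}\label{t0}
\omega(u(t_0),H)\le S'H^s\quad\text{for all }H>0.
\end{equation}

\emph{Step 1: approximation of the flux.} Fix a time. Starting from $x=0$, mark a point each time $F$ has moved by $h^\beta$ in $C[0,1]$ since the last mark. By \eqref{hyp} there are at most $A/h$ marks in a period. This gives a step function of $x$ with values in $\F^*$. It is within $h^\beta$ of $F$, and its variation is at most $(A+1)h^{\beta-1}$.

Do this at the points of a fine time grid, extend by constants in $v$ outside $[0,1]$, and mollify in $(t,x,v)$ at a very small scale. Since $F$ is uniformly continuous, we obtain a smooth $G$ that satisfies \eqref{near} and
\begin{equation}\label{FG}
\sup_{\Pi\times[0,1]}|F-G|\le3h^\beta,\qquad\Sigma\le(A+1)\tau h^{\beta-1}=(A+1)R\delta .
\end{equation}

\emph{Step 2: two comparisons.} Let $w$ solve \eqref{w}, and let $z$ solve $z_t+G(t,x,z)_x=\nu z_{xx}$, with the same viscosity as $u$. Their common data at $t_0$ is a mollification of $u(t_0)$, within $\tau h^\beta$ of $u(t_0)$ in $L^1$. This data also satisfies \eqref{t0}.

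The function $w$ solves the equation of $z$ with the additional source $G_x(t,x,w)$. By $L^1$ contraction,
\begin{equation}\label{zw}
\|z(t_1)-w(t_1)\|_{L^1}\le\Sigma .
\end{equation}
Next we compare primitives, as in \cite{BGS}. Let $Z(t_0)$ be the primitive of $u(t_0)-z(t_0)$ that vanishes at $x=0$, and continue it by $Z_t=\nu(u-z)_x-F(t,x,u)+G(t,x,z)$. Then $Z$ is periodic, $Z_x=u-z$, and
\[
Z_t+bZ_x-\nu Z_{xx}=(G-F)(t,x,u),
\]
where $b$ is a bounded difference quotient of $G$. The maximum principle and \eqref{FG} give
\begin{equation}\label{Z}
\|Z(t_1)\|_\infty\le4\tau h^\beta=4Rh\delta .
\end{equation}

\emph{Step 3: regularity of $w$.} Let $H_i=2^iKh$, and let $g_i(x)$ be the mean of $w(t_0)$ over $[x,x+H_i]$. By \eqref{t0},
\[
\|w(t_0)-g_i\|_{L^1}\le S'H_i^s,\qquad TV(g_i)\le S'H_i^{s-1}.
\]
Apply \eqref{key} with $\la=\delta$, and use $n_\lambda(g_i)\le TV(g_i)/\lambda$. Since $s\le1/2$ and $p\ge1$, the sums are geometric, and
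\[
\delta\,n_\delta(w(t_1))\le C\Big(1+S'(Kh)^{s-1}+\frac{S'(Kh)^s+\Sigma}{\tau\delta^p}\Big).
\]
By Lemma \ref{l:count}(b), $\omega(w(t_1),h)\le3\delta+h\delta\,n_\delta(w(t_1))$. Using $\tau\delta^p=Rh$ and \eqref{FG}, we obtain
\begin{equation}\label{omw}
\omega(w(t_1),h)\le C\delta+C_0S'\delta\Big(K^{s-1}+\frac{K^s}R\Big),
\end{equation}
where $C$ and $C_0$ do not depend on $\theta$, $K$ or $R$.

\emph{Step 4: absorption.} Let $\mathcal A$ denote the averaging over $[x,x+\theta h]$. At time $t_1=t$,
\[
u=(u-\mathcal Au)+\mathcal Aw+\mathcal A(z-w)+\mathcal AZ_x .
\]
We have $\|u-\mathcal Au\|_{L^1}\le S(\theta h)^s/\bar t$ and $\|\mathcal AZ_x\|_\infty\le2\|Z\|_\infty/(\theta h)$. With \eqref{FG}--\eqref{omw}, this yields
\[
\bar t\,h^{-s}\omega(u(t),h)\le S\Big(2\theta^s+2C_0K^{s-1}+2C_0\frac{K^s}R\Big)+C\frac R\theta .
\]
Choose $\theta$, then $K$, then $R$, so that each term in the parentheses is at most $1/4$. Taking the supremum over $t$ and $h$ gives $S\le\frac34S+C$.
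\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Extend $F$ in time by reflection before mollifying. The set $\F^*$ is closed and convex, and $(TV^\beta)^\beta$ is a translation invariant seminorm. Hence $F_n$ satisfies \eqref{hyp}. The constants $0$ and $1$ solve the regularized equation, so $0\le u^n\le1$. Theorem \ref{th:rough} gives \eqref{est}, uniformly in $n$.

If $\phi_\eta$ is a mollifier in $x$, the equation gives
\[
\|\phi_\eta*(u^n(t)-u^n(t'))\|_{L^1}\le C|t-t'|(\eta^{-1}+\nu_n\eta^{-2}).
\]
Together with \eqref{est}, this gives equicontinuity in time on $[t_*,T]$, and compactness follows. Since the fluxes are uniformly Lipschitz in $u$, we have $F_n\to F$ in $L^1((0,T)\times\T;C[0,1])$. We can thus pass to the limit in the weak formulation and in \eqref{est}.
\end{proof}

\subsection{Entropy solutions for a $BV$ flux}

Let $u$ be a $\mu$-entropy solution. Call $t$ \emph{regular} if it is a Lebesgue point of $u:(0,T)\to L^1(\T)$ and $\mu(\{t\}\times\T)=0$. Almost every time is regular.

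\begin{lemma}\label{l:comp}
Let $t_0<t_1$ be regular and let $0<\delta\le1$. There are $G$ satisfying \eqref{near}, a viscosity $\nu$, and a solution $w$ of \eqref{w}, such that
\[
\Sigma\le\mu(\Pi),\qquad\|u(t_0)-w(t_0)\|_{L^1}\le\delta,\qquad\|u(t_1)-w(t_1)\|_{L^1}\le C(\delta+\mu(\Pi)).
\]
\end{lemma}
\begin{proof}
Choose $\rho>0$ such that $\omega(u(t_i),y)\le\delta$ for $|y|\le\rho$ and $i=0,1$. Let $\phi_\rho$ be a mollifier supported in $[-\rho,\rho]$, and let $w(t_0)=\phi_\rho*u(t_0)$.

Replace $F$ by a fixed element of $\F$ outside $\Pi$, and extend it by constants in $v$. Let $G$ be its mollification at scale $\rho$ in $x$ and at scale $\eta$ in $(t,v)$. Then \eqref{near} holds for small $\eta$. By \eqref{ent}, $\sigma$ is bounded by the mollification of $\mu|_\Pi$, so $\Sigma\le\mu(\Pi)$.

The bound on $\partial_xF$ in \eqref{ent} is the same for all $v$. By mollification and Fatou's lemma, it implies
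\[
\iint_\Pi\|F(t,x+y,\cdot)-F(t,x,\cdot)\|_\infty\,dx\,dt\le|y|\,\mu(\Pi).
\]
Consequently, as $\eta\to0$,
\[
\mathcal E:=\int_{t_0}^{t_1}\!\!\iint|\phi_\rho'(x-y)|\,\|F(t,x,\cdot)-G(t,y,\cdot)\|_\infty\,dx\,dy\,dt\le C\mu(\Pi)+o(1).
\]

For every constant $v$, the smooth function $w(t,y)$ satisfies
\[
\partial_t|w-v|+\partial_y\big[\sgn(w-v)(G(t,y,w)-G(t,y,v))\big]\le2\sigma+\nu\partial_y^2|w-v| .
\]
We combine this with \eqref{ent} by Kru\v zkov's doubling of variables \cite{Kr}. We keep the spatial kernel $\phi_\rho(x-y)$ fixed and let the time kernel tend to a Dirac mass. This limit is legitimate because $w$ and $G$ are continuous. For $d(t)=\iint\phi_\rho(x-y)|u(t,x)-w(t,y)|\,dx\,dy$, the result is
\[
d(t_1)\le d(t_0)+\mu(\Pi)+2\Sigma+2\mathcal E+\nu\tau\|\phi_\rho''\|_{L^1}.
\]
By the choice of $\rho$, $d(t_i)$ differs from $\|u(t_i)-w(t_i)\|_{L^1}$ by at most $\delta$. Take $\eta$ and $\nu$ small.
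\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bv}]
Let $q$ be either $1+p/2$ or $p+1$.

\emph{Step 1: one time step.} Let $t_0<t_1$ be regular, let $0<\delta\le1$, and let $g:\T\to[0,1]$ satisfy $[g]_q<\infty$. Take $w$ from Lemma \ref{l:comp} and apply \eqref{key} with all $g_i=g$. Since $1<q\le p+1$, we get $n_\la(w(t_1))+1\le B\la^{-q}$ for $\delta\le\la\le1$, where
\begin{equation}\label{B}
B=C_0\Big(1+[g]_q+\delta^{q-p-1}\,\frac{\|u(t_0)-g\|_{L^1}+\delta+\mu(\Pi)}{\tau}\Big),\qquad C_0\ge2 .
\end{equation}
Let $\tilde g$ be the step function that Lemma \ref{l:count}(b) associates with $w(t_1)$. Then
\begin{equation}\label{step}
\|u(t_1)-\tilde g\|_{L^1}\le C(\delta+\mu(\Pi)),\qquad[\tilde g]_q\le B,\qquad TV(\tilde g)\le B\delta^{1-q}.
\end{equation}

\emph{Step 2: iteration.} Let $t$ be regular with $\M=\M(t)<\infty$. Let $K\ge4$ and $n\ge0$, and put $\tau_j=K^{-j}\min(t,1)$. Choose regular times $t_j\in(t-\tau_j,t-\frac34\tau_j)$ for $0\le j\le n$, and put $t_{n+1}=t$. Then
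\[
t_{j+1}-t_j\ge\tau_j/2,\qquad\mu((t_j,t_{j+1})\times\T)\le\M\tau_j .
\]
Start from $g_0=0$, for which $\|u(t_0)-g_0\|_{L^1}\le1\le\M\tau_0$. Define $g_{j+1}$ by Step 1 on $(t_j,t_{j+1})$, with $g=g_j$ and $\delta=\tau_j$. Let $B_{j+1}$ be the corresponding constant \eqref{B}, and put $B_0=0$. By \eqref{step} and $\tau_{j-1}=K\tau_j$,
\begin{equation}\label{rec}
\|u(t_{j+1})-g_{j+1}\|_{L^1}\le C\M\tau_j,\qquad B_{j+1}\le C_0B_j+CK\M\tau_j^{q-p-1}.
\end{equation}
The constants do not depend on $K$.

\emph{Step 3: proof of (i).} Take $q=1+p/2$ and $K^{p/2}\ge2C_0$. Then \eqref{rec} gives $B_{n+1}\le C\M\tau_n^{-p/2}$, and so $TV(g_{n+1})\le C\M\tau_n^{-p}$. Hence
\[
\omega(u(t),h)\le C\M(\tau_n+h\tau_n^{-p}).
\]
If $h^{1/(p+1)}\le\tau_0$, choose $n$ such that $\tau_n\le h^{1/(p+1)}<K\tau_n$. Otherwise (i) follows from $\omega\le1\le\M\tau_0$.

\emph{Step 4: proof of (ii) and (iii).} Take $q=p+1$ and $K^{\e/2}\ge C_0$. Then \eqref{rec} gives
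\[
[g_{n+1}]_{p+1}\le CK\M C_0^n\le C_\e\M\tau_n^{-\e/2}.
\]
If $h\le\tau_0$, choose $n$ such that $\tau_n\le h<K\tau_n$, and put $g=g_{n+1}$. Otherwise put $g=0$. In both cases
\[
\|u(t)-g\|_{L^1}\le C\M h,\qquad[g]_{p+1}\le C_\e\M h^{-\e/2}.
\]
Since $|u-g|\le1$, Lemma \ref{l:count}(c) gives (ii) and (iii).
\end{proof}

\subsection{Flux with a $BV$ coefficient}

\begin{proof}[Proof of Theorem \ref{th:coef}]
By Lemma \ref{l:nd}(b), each point of $\mathcal K$ has a neighborhood $U$ such that the family $\{f(k,\cdot):k\in U\cap\mathcal K\}$ satisfies \eqref{nd}. By the coarea formula, almost every superlevel set of each component of $k$ has finite perimeter. We can therefore split $(0,T)\times\T$ into finitely many sets $\Omega_l$ of finite perimeter, on each of which $k$ stays in one such neighborhood $U_l$.

Fix $k_l\in U_l\cap\mathcal K$. Put $(u_l,F_l)=(u,F)$ on $\Omega_l$, and $(u_l,F_l)=(0,f(k_l,\cdot))$ elsewhere. Apply Lemma \ref{l:glue} to the fields in \eqref{ent}. It shows that $u_l$ is a $\mu_l$-entropy solution for the flux $F_l$, with $\mu_l=\mu+C|D1_{\Omega_l}|$. Theorem \ref{th:bv} applies to each $u_l$, and $u=\sum_lu_l$.
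\end{proof}

\section{Construction of counter-examples}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{th:opt}(a)]
Let $h_j=2^{-j^2}$. Define $V$ on $\T$ by $V(0)=0$ and
\[
V(x)=4^{-p-1}h_j^\beta\sin^2(\pi x/h_j)\qquad\text{for }2^{-j}\le x\le2^{1-j},\ j\ge1 .
\]
Then $V\in C^\beta\subset BV^\beta$, and $V$ is Lipschitz if $\beta=1$. Put
\[
F(x,v)=|v-\tfrac12|^{p+1}-V(x)\min(1,4v,4-4v),\qquad u(t,x)=u_0(x)=\tfrac12+V(x)^{1/(p+1)}.
\]
Each $F(x,\cdot)$ is the sum of $|v-\frac12|^{p+1}$ and a convex function. Hence \eqref{nd} holds, by Lemma \ref{l:nd}(a). The values $F(x,0)$ and $F(x,1)$ do not depend on $x$, and $F(x,u_0(x))=0$.

Let $u_0^\eta$ be a mollification of $u_0$. Since $F$ and $u_0$ are continuous,
\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \|F_n(x,u_0^\eta)-\nu_n\partial_xu_0^\eta\|_\infty=0 .
\]
The comparison of primitives used for \eqref{Z} then shows that $u^n$ converges weakly to $u$. By Theorem \ref{th:exist} the convergence is strong.

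For $j\ge2$, the interval $[2^{-j},2^{1-j}]$ alone gives
\[
\omega(u_0,h_j/2)\ge c\,2^{-j}h_j^{\beta/(p+1)}=c\,h_j^{\beta/(p+1)+1/j}.
\]
Thus $u_0\notin W^{s,1}$ for $s>\beta/(p+1)$.

If $\beta=1$, the entropy flux in \eqref{ent} equals $-\sgn(u_0-v)F(x,v)$. The sign can change only where $F(x,v)=0$, so this function is Lipschitz in $x$, uniformly in $v$. Hence \eqref{ent} holds with $\mu=C\,dt\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}(b)]
Let $J=[l,l+\delta]\subset[0,1]$. Let $\bar f=\sum_i\theta_if_i$ be a finite convex combination of elements of $\F$, and let $\ell(v)=a+cv$. Suppose that $\sup_J|\bar f-\ell|\le\e$, with $\e>0$. We must show that $\delta^{p+1}\le C\e$. We may assume $\e\le1/200$. Choose $h$, the inverse of an integer, with $100\e\le h\le200\e$.

Let $F(t,\cdot)$ be periodic in time with period $\eta$, and equal to $f_i$ during a fraction $\theta_i$ of each period. Take $T=3$. Put $u=l$ for $t<1$. For $t\ge1$, let $u$ be the Kru\v zkov solution with
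\[
u(1,x)=l+\tfrac\delta2\big(1+\cos(2\pi x/h)\big).
\]
This is a $\mu$-entropy solution, where $\mu$ is $\delta\,dx$ on the line $t=1$. In particular $\M\le4$ near $t=1+\delta$. For $t\ge1$ the solution takes values in $J$ and its total variation does not increase. It is therefore Lipschitz in time with values in $L^1$, uniformly in $\eta$.

Let $\varphi=\cos(2\pi(x-c(t-1))/h)$ and $Y(t)=\int_\T u\varphi\,dx$. Then $Y(1)=\delta/4$ and
\[
Y'(t)=\int_\T\big(F(t,u)-\ell(u)\big)\varphi_x\,dx .
\]
In the time integral of this expression we may replace $F$ by $\bar f$, with an error $O(\eta)$. For small $\eta$ we obtain
\[
|Y(1+\delta)-Y(1)|\le2\pi\delta\e/h+O(\eta)\le\delta/8 .
\]
Since $\varphi(t,x+h/2)=-\varphi(t,x)$, it follows that $\omega(u(1+\delta),h/2)\ge2Y(1+\delta)\ge\delta/4$. Estimate (i) and continuity in time now give $\delta\le Ch^{1/(p+1)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}(c)]
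By Remark \ref{r:loc} it is enough to work near $x=0$. For $t<1$ put $b(t)=\frac12+\frac1{10}\sin\log(1-t)$, and let
\[
F=\tfrac12u^2\quad\text{for }x>0,\qquad F=\tfrac12\big(u^2+b(t)^2-\tfrac14\big)\quad\text{for }x<0 .
\]
Put $u=\frac12$ for $x<0$. For $x>0$ and $t\le1$, put $u=b(r)$ on the line $x=b(r)(t-r)$, for each $r<t$. These lines cover the region and do not cross, because
\[
\partial_r\big[b(r)(t-r)\big]\le\tfrac1{10}-\tfrac4{10}<0 .
\]
For $t\ge1$, take $F=u^2/2$ and continue with the Kru\v zkov solution.

For $t<1$ the function $u$ is smooth off $x=0$ and satisfies the Rankine--Hugoniot condition on $x=0$. Thus \eqref{ent} holds with $\mu=C\,dt\otimes\delta_0$. As $r\to1$, the values $u(1,b(r)(1-r))=b(r)$ oscillate infinitely often between $\frac25$ and $\frac35$. Hence $u(1)$ belongs to no $BV^s$.
\end{proof}

\appendix
\section{Stably non-degenerate families}\label{a:nd}

\begin{lemma}\label{l:nd}
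Condition \eqref{nd} holds in each of the following cases.
\begin{enumerate}
\item[(a)] There is $c>0$ such that every $f\in\F$ satisfies $f'(u)-f'(v)\ge c(u-v)^p$ for almost all $u>v$.
\item[(b)] There are $c>0$ and a finite cover of $[0,1]$ by relatively open intervals with the following property. For each interval of the cover there are a sign and an integer $2\le j\le p+1$ such that $\pm f^{(j)}\ge c$ on that interval for all $f\in\F$.
\end{enumerate}
Case (b) includes a small $C^{p+1}$ neighborhood of any $f$ with $\sum_{j=2}^{p+1}|f^{(j)}|>0$.
\end{lemma}
\begin{proof}
A finite difference of order $j\ge2$ is linear in $f$ and vanishes on affine functions. It is at most $2^j\sup_J|f-\ell|$ in modulus when its nodes lie in $J$. It thus suffices to find, for each $J$, one such difference that has the same sign and modulus at least $c'|J|^{p+1}$ for all $f\in\F$.

In case (a), write $J=[v-d,v+d]$. Then
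\[
f(v+d)-2f(v)+f(v-d)=\int_0^d\big(f'(v+y)-f'(v-y)\big)dy\ge c'd^{p+1}.
\]
In case (b), $J$ contains an interval $J'$ with $|J'|\ge c''|J|$ that lies in one member of the cover. The difference of order $j$ on $J'$ with step $|J'|/j$ has a fixed sign and modulus at least $c(|J'|/j)^j$. The last assertion follows by continuity and compactness.
\end{proof}

\section{Proof of Lemma \ref{l:count}}\label{a:count}

(a) We use the truncated variation, see \cite{Lo}. Take $n$ intervals as in the definition of $n_\la$. After discarding at most one of them, we can translate them by integers into $I$, with disjoint interiors. Let $P$ be the set of their endpoints. For $c>0$ put
\[
\mathcal V(c)=\max\Big\{\sum_j\big(|g(x_j)-g(x_{j-1})|-c\big)^+:\ x_0<\dots<x_N\text{ in }P\Big\}.
\]

Suppose $\mathcal V(c)>0$, and take a maximizer with the fewest points. Its increments alternate in sign, since two consecutive increments of the same sign could be merged. We claim that they all exceed $c$ in modulus. Otherwise, let $b\le c$ be the smallest modulus. If it belongs to the first or the last increment, delete the extreme point. If it lies between increments of moduli $a$ and $a'$, delete both of its endpoints. This does not decrease the sum, because
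\[
(a+a'-b-c)^+\ge(a-c)^++(a'-c)^+\qquad\text{when }b\le\min(a,a',c).
\]
Either way we contradict minimality.

It follows that $\mathcal V(c)\le\mathcal V(2c)+cN_c(g;I)$. Since $\mathcal V(c)=0$ for $c\ge1$, iteration gives
\[
(n-1)\la/2\le\mathcal V(\la/2)\le\sum_{i\ge0}\la_iN_{\la_i}(g;I).
\]

(b) Let $\xi_0=0$, and let $\xi_{j+1}$ be the first point of $(\xi_j,1)$ at which $|w-w(\xi_j)|=\delta$, as long as there is one. For $x\in[0,1)$ let $\pi(x)$ be the largest $\xi_j\le x$, and extend $\pi$ by $\pi(x+1)=\pi(x)+1$. Put $\tilde w=w\circ\pi$. Then $|w-\tilde w|\le\delta$. In each period $\tilde w$ has at most $n_\delta(w)+1$ jumps, each of size at most $\delta$. This bounds $TV(\tilde w)$, and it gives $n_\la(\tilde w)\le n_\delta(w)+1$. Since $\pi$ is nondecreasing, we also have $n_\la(\tilde w)\le n_\la(w)$.

(c) A maximal $h$-separated subset of $\{x\in\T:|g(x+h)-g(x)|\ge\la\}$ has at most $n_\la(g)$ points. The measure of this set is therefore at most $2h[g]_{p+1}\la^{-p-1}$. Integrating against $(p+1)\la^p\,d\la$ over $(h,1)$ gives the first bound. For the second, sort the increments of a partition by dyadic size:
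\[
TV^sg\le\sum_{j\ge0}2^{(1-j)/s}\,n_{2^{-j}}(g)\le C_s[g]_{p+1}.
\]
This completes the proof.\qed

\end{document}
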